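\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{{\rm i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

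\title{Stability of standing waves of nonlinear Dirac equations by energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boussaid and Cuccagna on the asymptotic stability of standing waves of nonlinear Dirac equations in $\R^3$, with any number of internal modes. The damping of these modes follows from conservation of energy, once the energy of the radiation is computed by Plancherel's theorem in time. The linear theory is derived from the dispersive estimate for the free equation.
\end{abstract}

\maketitle

\section{Introduction}

Boussaid and Cuccagna \cite{BC} proved that a linearly stable standing wave of a nonlinear Dirac equation is asymptotically stable under symmetric perturbations, provided that its internal modes satisfy a nonlinear Fermi golden rule. This article gives a simpler proof of their theorem. The energy is strongly indefinite, so it does not control the perturbation a priori. We show that the radiation emitted by the internal modes nevertheless carries a positive amount of energy, up to small errors. Conservation of energy then closes all the estimates.

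\subsection{The nonlinear Dirac equation}
Let $m>0$. The equation is
\begin{equation}\label{NLDE}
\im u_t-D_mu+g(u\overline u)\beta u=0,\qquad u(0)=u_0,\qquad u:\R\times\R^3\to\C^4 .
\end{equation}
Here $D_m=-\im\alpha\cdot\nabla+m\beta$ and $u\overline u=u\cdot\beta u^*$, where the star is complex conjugation. The matrices are
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\quad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&\im\\-\im&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
With $S_3={\rm diag}(\sigma_3,\sigma_3)$, the flow preserves the symmetries
\begin{equation}\label{sym}
u(-x)=\beta u(x),\qquad u(-x_1,-x_2,x_3)=S_3u(x).
\end{equation}

\subsection{State of the art}
Small Dirac standing waves were studied in \cite{Bou,Bou2}, and one dimensional models in \cite{PS,CPS}. The mechanism by which internal modes lose energy to radiation goes back to \cite{Sigal,BP,SW}. Cuccagna \cite{Cu} treated it in general for the nonlinear Schr\"odinger equation (NLS), using Darboux coordinates and Birkhoff normal forms. The proof in \cite{BC} follows that scheme. It then subtracts outgoing waves from the radiation, substitutes the result in the equations of the internal modes, and changes variables once more to exhibit a dissipative term.

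The closest simplification that we know is due to Cuccagna and Maeda \cite{CM1,CM2}, for the NLS. They replace the canonical transformations by a \emph{refined profile}, an approximate solution depending on the discrete coordinates. The setting of \cite{CM2} is that of orbitally stable ground states, and the profile is corrected so as to satisfy symplectic orthogonality conditions. We take the idea of the refined profile from these papers, and need only a crude version of it.

\subsection{Hypotheses}
We keep the labels of \cite{BC} and list only what the proof requires. The spectral hypotheses are imposed at one frequency $\omega_1\in\mathcal O$, and we set $\kappa=m-\omega_1$. They concern the linearization $\cH=\cH_0+V$ at $\phi_{\omega_1}$, acting on the space $\bX$ of symmetric functions; see Sect.~\ref{sec:setup}.

\begin{enumerate}[label={\bf(H:\arabic*)},ref={\rm(H:\arabic*)}]
\item\label{H1} The function $g$ is real and smooth, and $g(0)=0$.
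\item\label{H2} For $\omega$ in an open interval $\mathcal O\subset(m/3,m)$, the equation $D_m\phi-\omega\phi-g(\phi\overline\phi)\beta\phi=0$ has a solution $\phi_\omega$ satisfying \eqref{sym}. The map $\omega\mapsto\phi_\omega$ is smooth into every weighted Sobolev space $H^{j,s}$.
\item\label{H3} The charge $q(\omega)=\|\phi_\omega\|_{L^2}^2$ has nonzero derivative.
\item\label{H4} The datum $u_0$ satisfies \eqref{sym}.
\item\label{H5} The standing wave is linearly stable in the sense of Definition~\ref{def:lin}.
\item\label{H6} The nonzero eigenvalues of $\cH$, with multiplicity, are $\pm\lambda_1,\dots,\pm\lambda_n$, where $0<\lambda_1\le\dots\le\lambda_n<\kappa$.
\item\label{H7} For $\tau=\pm(m\pm\omega_1)$, the equation
\begin{equation}\label{res}
v+(\cH_0-\tau-\im0)^{-1}Vv=0
\end{equation}
has no nonzero symmetric solution in $L^{2,-2}$.
\item\label{H8} For real $\tau$ with $|\tau|>\kappa$, the symmetric solutions of \eqref{res} in $L^{2,-2}$ belong to $L^2$.
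\item\label{H9} For each $j$ we have $N_j\lambda_j<\kappa<(N_j+1)\lambda_j$ for some integer $N_j\ge1$.
\item\label{H10} If $\mu\in\Z^n$ and $|\mu|\le2N_1+3$, then $\lambda\cdot\mu\ne m\pm\omega_1$.
\item\label{H11} The distinct values among the $\lambda_j$ satisfy no nontrivial integer linear relation of length at most $2N_1+3$.
\item\label{H12} The Fermi golden rule \eqref{FGR} holds.
\end{enumerate}

\begin{remark}
In \cite{BC} the Fermi golden rule is written with coefficients of a Birkhoff normal form, while \eqref{FGR} uses an explicit recursion. We prove in Sect.~\ref{sec:same} that the two conditions coincide.
\end{remark}

\subsection{Main result}
The following is the main theorem of \cite{BC}.

\begin{theorem}\label{th:main}
Let $k\ge4$ be an integer, let $\omega_1\in\mathcal O$, and assume \ref{H1}--\ref{H12}. There are $\epsilon_0,C>0$ with the following property. If $0<\epsilon<\epsilon_0$ and $\inf_{\gamma\in\R}\|u_0-e^{\im\gamma}\phi_{\omega_1}\|_{H^k}<\epsilon$, then the solution of \eqref{NLDE} exists for all $t\ge0$, and there are $\omega_+\in\mathcal O$, $\vartheta\in C^1(\R,\R)$ and $h_+\in H^k$ such that
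\[
\|h_+\|_{H^k}+|\omega_+-\omega_1|\le C\epsilon,\qquad
\lim_{t\to+\infty}\|u(t)-e^{\im\vartheta(t)}\phi_{\omega_+}-e^{-\im tD_m}h_+\|_{H^k}=0 .
\]
\end{theorem}

The proof splits the solution into a refined profile, with internal coordinates $z$, and a radiation term $\eta$ in the continuous subspace of the fixed operator $\cH$. Conservation of charge and energy gives, up to errors,
\[
\sum_j\lambda_j|z_j(T)|^2+\tfrac12[\cH\eta(T),\eta(T)]=O(\epsilon^2),
\]
where $[\cdot,\cdot]$ is an indefinite Hermitian form. The radiation is driven by finitely many monomials $z^\mu$, each concentrated near one time frequency. By Plancherel's theorem, the second term is therefore the time integral of the form in the Fermi golden rule, again up to errors. This bounds $\|z\|_{L^\infty}$ and $\|z^\mu\|_{L^2}$ at once.

We never look for a dissipative term in the equation for $z$, and a rough $L^2_t$ bound on the modulation equations is enough. This removes the canonical coordinates, the symplectic corrections to the profile, the subtraction of outgoing waves with its decay estimates, and the last change of variables. Of the perturbed resolvent we need only boundedness and continuity. For these, the one serious point is the high energy bound. In \cite{BC} it is obtained by adapting the analysis of iterated resolvents in \cite{EGS}; see also \cite{EGG}. Lemma~\ref{lem:high} proves it with two integrations by parts.

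Some further ideas are borrowed. The treatment of the time dependent phase in Proposition~\ref{prop:lin} is that of Beceanu \cite{Be}, also used in \cite{NS,BC}. Measuring the radiation from an invariant manifold with a fixed projection is in the spirit of \cite{PW}. Lemma~\ref{lem:high} combines a decomposition into cones, as in \cite{EGS}, with an exponential weight of the kind used by Doi \cite{Doi}. Apart from textbook material, the only result that we quote is the free dispersive estimate \eqref{disp}.

\subsection{Notation and preliminaries}
We set $\|v\|_{H^{j,s}}^2=\sum_{|\gamma|\le j}\|\langle x\rangle^s\partial^\gamma v\|_{L^2}^2$ and $L^{2,s}=H^{0,s}$. The Hermitian product of $L^2$ is $(\cdot,\cdot)$, linear in the first argument, and its norm is $\|\cdot\|$. The Fourier transform in time is $\widehat F(\tau)=(2\pi)^{-1/2}\int e^{\im\tau t}F(t)\,dt$. Implicit constants depend only on $m$, $g$, $k$, $\omega_1$ and the family $\phi_\omega$.

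Multi-indices $\mu,\nu$ range over $\N_0^n$, with the componentwise order and unit vectors $\be_j$. If $n=0$, all sums over them are empty. Since $H^k$ is an algebra, \eqref{NLDE} is locally well posed in $H^k$, and a solution continues as long as its $H^k$ norm is bounded.

\subsection{Structure of the article}
Sections \ref{sec:setup} and \ref{sec:spec} describe the linearization and state the Fermi golden rule. The coordinates are built in Sect.~\ref{sec:mod}. The linear estimates are in Sect.~\ref{sec:lin} and rest on a resolvent bound proved in the Appendix. In Sect.~\ref{sec:nonlin} we estimate the radiation and use the conservation laws. In Sect.~\ref{sec:FGR} we compute the radiated energy and finish the proof.

\section{Set up and symmetries}\label{sec:setup}

\subsection{Set up}
Charge conjugation $u^c=\im\beta\alpha_2u^*$ is an antiunitary involution. It commutes with the $\alpha_j$ and anticommutes with $\beta$, $S_3$ and $D_m$. We let these operators act diagonally on $\C^4\times\C^4$ and set
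\[
\Sigma_3(u,v)=(u,-v),\qquad \cC(u,v)=(v^c,u^c).
\]
We call $U$ \emph{real} if $\cC U=U$, that is, if $U=(u,u^c)$. For such $U$, equation \eqref{NLDE} reads
\begin{equation}\label{NLDEU}
\im\dot U=D_mU+\cN(U),\qquad \cN(U)=-g(u\overline u)\beta U .
\end{equation}
The map $\cN$ commutes with $e^{\im\theta\Sigma_3}$, and $\cN(0)$, $\cN'(0)$, $\cN''(0)$ vanish. Its derivatives are multilinear maps on real vectors, which we extend to $\C^8$ by complex multilinearity.

Let $\bX^{j,s}$ be the space of $U\in H^{j,s}(\R^3,\C^8)$ such that
\[
U(-x)=\beta\Sigma_3U(x),\qquad U(-x_1,-x_2,x_3)=S_3\Sigma_3U(x).
\]
Its real elements form $\bX_\R^{j,s}$ and correspond to the $u$ satisfying \eqref{sym}. We abbreviate
\[
\bX=\bX^{0,0},\qquad Y_\pm=\bX^{k,\pm2},\qquad \Phi_\omega=(\phi_\omega,\phi_\omega^c),\qquad \Phi=\Phi_{\omega_1}.
\]
The linearized operators are $\cH_\omega=D_m-\omega\Sigma_3+\cN'(\Phi_\omega)$, and
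\[
\cH=\cH_{\omega_1}=\cH_0+V,\qquad \cH_0=D_m-\omega_1\Sigma_3,\qquad V=\cN'(\Phi).
\]
The matrix $V$ has Schwartz entries. Both $\cH_0$ and $V$ preserve the symmetries and anticommute with $\cC$. Differentiating the stationary equation in the phase and in $\omega$ gives $\cH\Sigma_3\Phi=0$ and $\cH\partial_\omega\Phi=\Sigma_3\Phi$.

\subsection{Energy and charge}
Let $\widetilde g$ be the primitive of $g$ vanishing at $0$. The charge and the energy,
\[
Q(U)=\|u\|^2=\tfrac12\|U\|^2,\qquad E(U)=(D_mu,u)-\int\widetilde g(u\overline u)\,dx,
\]
are conserved, invariant under $e^{\im\theta\Sigma_3}$, and smooth on $\bX^{k,0}_\R$. Set $K=E-\omega_1Q$ and
\[
[U,U']=(\Sigma_3U,U'),\qquad\text{so that}\qquad [\cC U,\cC U']=-\overline{[U,U']}.
\]
For real $U$ and $\Upsilon$ we have $dK(U)\Upsilon=[\cH_0U+\cN(U),\Upsilon]$. Hence $dK(\Phi)=0$, and the Hessian of $K$ at $\Phi$ is $[\cH\,\cdot,\cdot]$. It follows that $\cH$ is symmetric for $[\cdot,\cdot]$ and that, for small real $\Upsilon$,
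\begin{equation}\label{Kexp}
K(\Phi+\Upsilon)=K(\Phi)+\tfrac12[\cH\Upsilon,\Upsilon]+O(\|\Upsilon\|_{H^k}^3).
\end{equation}

\section{Spectrum and linear stability}\label{sec:spec}

The operator $\cH_0$ is selfadjoint with spectrum $\R\setminus(-\kappa,\kappa)$. Outside this set $\cH$ has only isolated eigenvalues of finite multiplicity, since $V$ is relatively compact.

\begin{definition}\label{def:lin}
The standing wave is \emph{linearly stable} if $\cH$, acting on $\bX$, has the following properties. Its spectrum is real. Its generalized kernel is spanned by $\Sigma_3\Phi$ and $\partial_\omega\Phi$. Its nonzero eigenvalues are semisimple. The form $[\cdot,\cdot]$ is positive definite on the eigenspace of each positive eigenvalue.
\end{definition}

Choose eigenvectors with $\cH\xi_j=\lambda_j\xi_j$ and $[\xi_j,\xi_l]=\delta_{jl}$. Then $\cH\cC\xi_j=-\lambda_j\cC\xi_j$. For $\ell\in(-\kappa,\kappa)$ let $P_\ell$ be the Riesz projection at $\ell$, equal to $0$ if $\ell$ is not an eigenvalue. Set $P_d=\sum_\ell P_\ell$ and $P_c=1-P_d$. These projections are symmetric for $[\cdot,\cdot]$, and $\cC P_\ell=P_{-\ell}\cC$. The range of $P_d$ has the basis $\Sigma_3\Phi,\partial_\omega\Phi,\xi_j,\cC\xi_j$.

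For $|\ell|<\kappa$, the Fourier multiplier $(\cH_0-\ell)^{-1}$ maps $H^{j,s}$ to $H^{j+1,s}$ for all $j$ and $s$. Iterating the identity $v=(\cH_0-\ell)^{-1}((\cH-\ell)v-Vv)$, we see that the $\xi_j$ are Schwartz functions and that
\begin{equation}\label{ell}
(\cH-\ell)^{-1}(1-P_\ell):\bX^{j,s}\to\bX^{j+1,s}\qquad(j,s\ge0).
\end{equation}
In particular $P_d$ extends to every $\bX^{j,s}$, takes Schwartz values, and commutes with $\cH$.

If $\lambda\cdot\mu\le\kappa$, then $|\mu|\le N_1$ by \ref{H9}. So \ref{H10} and \ref{H11} give
\begin{equation}\label{nonres}
\lambda\cdot\mu\notin\{\lambda_1,\dots,\lambda_n,\kappa\}\qquad\text{whenever }|\mu|\ge2 .
\end{equation}
Let $\bM$ be the set of minimal elements of $\{\mu:\lambda\cdot\mu>\kappa\}$. They satisfy $2\le|\mu|\le N_1+1$. For bounded $z\in\C^n$,
\begin{equation}\label{Z}
|z^\nu|\lesssim Z:=\sum_{\mu\in\bM}|z^\mu|\qquad\text{whenever }\lambda\cdot\nu\ge\kappa .
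\end{equation}

Set $\Xi_{\be_j}=\xi_j$. For $|\mu|\ge2$, with $\lambda\cdot\mu<\kappa$ or $\mu\in\bM$, define recursively
\begin{equation}\label{rec}
\begin{aligned}
G_\mu&=\text{the coefficient of $z^\mu$ in the Taylor series of }\cN\Big(\Phi+\sum_{0<\nu<\mu}\Xi_\nu z^\nu\Big),\\
\Xi_\mu&=-(\cH-\lambda\cdot\mu)^{-1}G_\mu\qquad\text{if }\lambda\cdot\mu<\kappa .
\end{aligned}
\end{equation}
By \eqref{nonres} and \eqref{ell}, these are well defined Schwartz functions in $\bX$.

For $G\in Y_+$ with $P_dG=0$ and $\tau\in\R$, the limit $R(\tau)G=(\cH-\tau-\im0)^{-1}G$ exists in $Y_-$, by Proposition~\ref{prop:LAP} below. Set
\[
\Gamma_\tau(G)=\tau\Im[R(\tau)G,G].
\]
The Fermi golden rule is the assumption that, for some $c>0$ and all $\zeta\in\C^n$,
\begin{equation}\label{FGR}
\sum_{r\in\lambda\cdot\bM}\Gamma_r\Big(\sum_{\mu\in\bM,\ \lambda\cdot\mu=r}\zeta^\mu P_cG_\mu\Big)\ge c\sum_{\mu\in\bM}|\zeta^\mu|^2 .
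\end{equation}

\section{Modulation and coordinates}\label{sec:mod}

\subsection{The refined profile}
The \emph{weight} of the monomial $z^\mu\bar z^\nu$ is $\lambda\cdot(\mu-\nu)$. The monomial is \emph{admissible} if $\lambda\cdot\mu<\kappa$ and $\lambda\cdot\nu<\kappa$. There are finitely many admissible monomials, and their weights lie in $(-\kappa,\kappa)$. For $B\in\C^n$ we write $\partial_B=\sum_j(B_j\partial_{z_j}+\overline{B_j}\partial_{\bar z_j})$. For a smooth function $X$ of $z$, we denote by $X_\mu$ its Taylor coefficient of $z^\mu$.

The first lemma shows that every approximate solution of the kind we need has essentially the same sources $G_\mu$.

\begin{lemma}\label{lem:hol}
Let $\Psi,\Omega,B$ be smooth functions of $z$ near $0$, with values in $\bX_\R^{k+1,4}$, $\R$ and $\C^n$, such that $\Psi=\Phi+z\cdot\xi+\bar z\cdot\cC\xi+O(|z|^2)$ and $\Omega(0)=\omega_1$. Suppose that $B_j$ has linear part $-\im\lambda_jz_j$ and, up to degree $N_1+1$, contains only monomials of weight $\lambda_j$. Suppose also that
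\[
\cE=D_m\Psi+\cN(\Psi)-\Omega\Sigma_3\Psi-\im\partial_B\Psi
\]
satisfies $\cE_\mu=0$ whenever $\lambda\cdot\mu<\kappa$. Then for each $\mu\in\bM$
\[
\cE_\mu=G_\mu+(\cH-\lambda\cdot\mu)\psi_\mu\qquad\text{for some }\psi_\mu\in\bX^{k+1,4}.
\]
If $\Omega_\nu=0$ for all $\nu\ne0$, one can take $\psi_\mu=\Psi_\mu$.
\end{lemma}

\begin{proof}
We work with Taylor series up to degree $N_1+1$ and set $\bar z=0$. By the assumption on weights and \eqref{nonres}, $B_j$ becomes $-\im\lambda_jz_j$ and $\overline{B_j}$ becomes $0$. If $\Omega_\nu=0$ for $0<|\nu|\le N_1+1$, we obtain for $|\mu|\ge2$
\[
\cE_\mu=(\cH-\lambda\cdot\mu)\Psi_\mu+\Big(\cN\Big(\Phi+\sum_{0<\nu<\mu}\Psi_\nu z^\nu\Big)\Big)_\mu .
\]
By induction $\Psi_\mu=\Xi_\mu$ when $0<\lambda\cdot\mu<\kappa$, and the claim follows.

In general, $\cE_{\be_j}=0$ forces $\Omega_{\be_j}=0$. Let $\gamma=2\Re\sum_{2\le|\nu|\le N_1+1}\Omega_\nu z^\nu/(\im\lambda\cdot\nu)$. Replacing $(\Psi,\Omega)$ by $(e^{\im\gamma\Sigma_3}\Psi,\Omega+\partial_B\gamma)$ reduces us to the previous case. It replaces $\cE$ by $e^{\im\gamma\Sigma_3}\cE$, which has the same coefficients of $z^\mu$ for $\lambda\cdot\mu<\kappa$ and for $\mu\in\bM$.
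\end{proof}

\begin{proposition}\label{prop:profile}
For $\omega$ near $\omega_1$ there are polynomials $\Psi,\Omega,A,B$ in $(z,\bar z)$, smooth in $\omega$ and with values in $\bX_\R^{k+1,4}$, $\R$, $\R$ and $\C^n$, with the following properties.
\begin{enumerate}
\item At $z=0$ we have $(\Psi,\Omega,A,B)=(\Phi_\omega,\omega,0,0)$. At $\omega=\omega_1$, the linear parts of $\Psi$ and $B_j$ are $z\cdot\xi+\bar z\cdot\cC\xi$ and $-\im\lambda_jz_j$.
\item For small $z$, the error $\cE=D_m\Psi+\cN(\Psi)-\Omega\Sigma_3\Psi-\im(A\partial_\omega+\partial_B)\Psi$ satisfies
\[
\|\cE-\cE^0\|_{Y_+}\lesssim(|\omega-\omega_1|+|z|)Z,\qquad \cE^0:=\sum_{\mu\in\bM}(z^\mu G_\mu-\bar z^\mu\cC G_\mu).
\]
\item If $\mu\in\bM$ and $\mu_j\ne0$, then $|z^{\mu-\be_j}(\im B_j-\lambda_jz_j)|\lesssim(|\omega-\omega_1|+|z|)Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use only admissible monomials: all of them for $\Psi$, those of weight $0$ for $\Omega$ and $A$, and those of weight $\lambda_j$ for $B_j$. By induction on the degree $d$, we make all admissible Taylor coefficients of $\cE$ vanish. The choice in (1) does this for $d=0$.

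For $d\ge1$, let $x=(\Psi^{(d)},\Omega^{(d)},A^{(d)},B^{(d)})$ be the homogeneous parts of degree $d$. The admissible part of $\cE$ of degree $d$ is a polynomial with values in $\im\bX_\R^{k,4}$. It involves no unknown of higher degree, and it is a smooth function of $(\omega,x)$ once the lower degrees are fixed. If $d=1$, it vanishes at $\omega_1$ for the choice in (1). If $d\ge2$, it is affine in $x$. In both cases its derivative in $x$, at $\omega_1$ and with the linear parts in (1), is
\[
\mathcal Tx=\sum_{\mu,\nu}\big(\cH-\lambda\cdot(\mu-\nu)\big)\Psi^{(d)}_{\mu\nu}z^\mu\bar z^\nu-\Omega^{(d)}\Sigma_3\Phi-\im A^{(d)}\partial_\omega\Phi-\im\big(B^{(d)}\cdot\xi+\overline{B^{(d)}}\cdot\cC\xi\big).
\]

This map between real Hilbert spaces is onto. Indeed, let $X=\sum X_{\mu\nu}z^\mu\bar z^\nu$ be given, so that $\cC X_{\mu\nu}=-X_{\nu\mu}$. With $\ell=\lambda\cdot(\mu-\nu)$, put $\Psi^{(d)}_{\mu\nu}=(\cH-\ell)^{-1}(1-P_\ell)X_{\mu\nu}$. By \eqref{ell} and $\cC\cH=-\cH\cC$, this defines a polynomial with values in $\bX_\R^{k+1,4}$. What remains is $\sum P_\ell X_{\mu\nu}z^\mu\bar z^\nu$. Expanding it in the basis of the range of $P_d$ gives real $\Omega^{(d)},A^{(d)}$ and complex $B^{(d)}$ with the prescribed weights. So there is a solution at $\omega_1$, and the implicit function theorem extends it smoothly to nearby $\omega$.

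To prove (2), expand $\cE$ in $(z,\bar z)$ to degree $N_1+1$. By \eqref{Z} the remainder is $O(|z|Z)$. Each monomial that survives is a multiple of $z^\mu$ or $\bar z^\mu$ with $\mu\in\bM$, and the proper multiples are $O(|z|Z)$. At $\omega=\omega_1$ the coefficient of $z^\mu$ is $G_\mu$ by Lemma~\ref{lem:hol}, because $\Psi_\mu=0$ and because $A$ and $\Omega-\omega_1$ contain no monomial $z^\nu$. The coefficient of $\bar z^\mu$ is then $-\cC G_\mu$, since $\cC\cE=-\cE$.

To prove (3), consider a monomial $z^{\mu'}\bar z^{\nu'}$ of $\im B_j-\lambda_jz_j$. It has $\lambda\cdot\mu'\ge\lambda_j$, so $|z^{\mu-\be_j+\mu'}|\lesssim Z$. If $\nu'\ne0$ we gain a factor $|z|$. If $\nu'=0$, then $|\mu'|=1$ by \eqref{nonres}, and the coefficient is $O(|\omega-\omega_1|)$ by (1).
\end{proof}

\subsection{Modulation}
We write
\begin{equation}\label{ansatz}
U=e^{-\im\theta\Sigma_3}\big(\Psi(\omega,z)+\eta\big),\qquad \eta\in P_c\bX_\R^{k,0}.
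\end{equation}
The differential of $(\theta,\omega,z,\eta)\mapsto U$ at $(0,\omega_1,0,0)$ is an isomorphism onto $\bX_\R^{k,0}$. So these are local coordinates near each point of the orbit of $\Phi$. Along a solution, $\theta,\omega,z$ are $C^1$ in time, since they are determined by the finitely many equations $P_d(e^{\im\theta\Sigma_3}U-\Psi)=0$. Also $\eta\in C_tH^k\cap C^1_tH^{k-1}$. By gauge invariance, we may assume in Theorem~\ref{th:main} that
\begin{equation}\label{data}
\|U(0)-\Phi\|_{H^k}+|\omega(0)-\omega_1|+|z(0)|+\|\eta(0)\|_{H^k}\lesssim\epsilon .
\end{equation}

Set $a=\omega_1-\dot\theta$ and $\bv=(\dot\theta-\Omega,\dot\omega-A,\dot z-B)$. Substituting \eqref{ansatz} in \eqref{NLDEU} gives
\begin{equation}\label{eta}
\im\dot\eta+M\bv=\cH\eta+a\Sigma_3\eta+\cE+\mathcal Q+\cN(\eta),
\end{equation}
where
\begin{align*}
M\bv&=(\dot\theta-\Omega)\Sigma_3\Psi+\im\big((\dot\omega-A)\partial_\omega+\partial_{\dot z-B}\big)\Psi,\\
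\mathcal Q&=\cN(\Psi+\eta)-\cN(\Psi)-\cN(\eta)-V\eta .
\end{align*}
The value $M_0$ of the linear map $M$ at $(\omega,z)=(\omega_1,0)$ is injective and satisfies $P_cM_0=0$.

\section{Smoothing and dispersive estimates}\label{sec:lin}

The kernel of $e^{\pm\im t\sqrt{m^2-\Delta}}$, smoothly localized to frequencies $\langle p\rangle\sim2^j$, is $O(2^{3j}\langle t\rangle^{-3/2})$. This is the classical Klein--Gordon dispersive estimate; see \cite{Br}, and \cite[Theorem 3.1]{Bou} for the Dirac form. Since $D_m^2=m^2-\Delta$, summing over $j\ge0$ gives
\begin{equation}\label{disp}
\|e^{-\im tD_m}v\|_{L^\infty}\lesssim\langle t\rangle^{-3/2}\|(1-\Delta)^2v\|_{L^1}.
\end{equation}
On a time interval, we use the spaces
\[
\bS=L^\infty_tH^k\cap L^2_tH^{k,-2}\cap L^2_tL^\infty,\qquad \bS'=L^1_tH^k+L^2_tH^{k,2}.
\]

\begin{lemma}\label{lem:free}
We have
\begin{gather}
\|e^{-\im tD_m}v\|_{H^{k,-2}\cap L^\infty}\lesssim\langle t\rangle^{-3/2}\|v\|_{H^{k,2}},\label{decay}\\
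\Big\|\int e^{\im tD_m}F(t)\,dt\Big\|_{H^k}\lesssim\|F\|_{\bS'} .\label{dual}
\end{gather}
If $b(t)$ is real and continuous and $\im\dot\eta=(D_m+b\Sigma_3)\eta+F$ on $[0,T]$, then
\begin{equation}\label{str}
\|\eta\|_\bS\lesssim\|\eta(0)\|_{H^k}+\|F\|_{\bS'} .
\end{equation}
\end{lemma}

\begin{proof}
The $L^\infty$ bound in \eqref{decay} follows from \eqref{disp} and $L^{2,2}\subset L^1$. For the weighted bound it suffices to take $k=0$, since derivatives commute with the group. Frequencies $|p|\le2$ are handled by \eqref{disp} and $L^\infty\subset L^{2,-2}$. For $|p|\ge1$, pair with $v'\in L^{2,2}$ and pass to Fourier variables, where $v$ and $v'$ lie in $H^2$. The phases $\pm t\sqrt{m^2+|p|^2}$ have gradients of size $|t|$, and the spectral projections of the symbol of $D_m$ have bounded derivatives. Two integrations by parts give $O(t^{-2})$.

As $\langle t\rangle^{-3/2}$ is integrable, the $TT^*$ argument applies to $\langle x\rangle^{-2}e^{-\im tD_m}$ and to $(1-\Delta)^{-1}e^{-\im tD_m}$. It gives $\|e^{-\im tD_m}v\|_\bS\lesssim\|v\|_{H^k}$, and \eqref{dual} by duality. In \eqref{str} we remove $b$ with the isometry $e^{\im\Sigma_3\int_0^tb}$, which commutes with $D_m$. The $L^1_tH^k$ part of $F$ is then handled by Minkowski's inequality, and the other part by \eqref{dual}, \eqref{decay} and Young's inequality.
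\end{proof}

By \eqref{decay}, the free resolvent
\[
R_0(\tau)=\im\int_0^\infty e^{\im t(\tau-\cH_0)}dt:Y_+\to Y_-
\]
is bounded and norm continuous on $\Im\tau\ge0$, and holomorphic in the interior. To remove the eigenvalues of $\cH$, we set
\[
W=V-(\cH+\im)P_d:Y_-\to Y_+,\qquad\text{so that}\qquad \cH_0+W=\cH P_c-\im P_d .
\]

\begin{proposition}\label{prop:LAP}
For $\Im\tau\ge0$ the operator $1+R_0(\tau)W$ is invertible on $Y_-$, and its inverse is bounded uniformly in $\tau$.
\end{proposition}

The proof is in the Appendix. It follows that
\[
R(\tau):=(1+R_0(\tau)W)^{-1}R_0(\tau):Y_+\to Y_-
\]
is bounded and norm continuous on $\Im\tau\ge0$. If $P_dG=0$ and $\Im\tau>0$, then $R(\tau)G=(\cH-\tau)^{-1}G$, in agreement with the notation of Sect.~\ref{sec:spec}. Let $\bR_0$ and $\bR$ be the Fourier multipliers in time with symbols $R_0(\tau)$ and $R(\tau)$. They map $L^2(\R,Y_+)$ to $L^2(\R,Y_-)$, and
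\[
\bR_0F(t)=\im\int_{-\infty}^te^{-\im(t-t')\cH_0}F(t')\,dt' .
\]

\begin{proposition}\label{prop:lin}
Let $a$ be real and continuous with $|a|\le\varrho$, where $\varrho$ is small. Let $\eta\in C([0,T],P_c\bX^{k,0})$ solve
\[
\im\dot\eta=\cH\eta+a\Sigma_3\eta+F+F',
\]
with $F\in L^2_tY_+$ and $F'\in\bS'$ symmetric and extended by zero outside $[0,T]$. Then, on $[0,T]$,
\begin{align}
\|\eta\|_\bS&\lesssim\|\eta(0)\|_{H^k}+\|F'\|_{\bS'}+\|F\|_{L^2_tY_+},\label{lin1}\\
\|\eta+\bR F\|_{L^2_tY_-}&\lesssim\|\eta(0)\|_{H^k}+\|F'\|_{\bS'}+\varrho^{1/2}\|F\|_{L^2_tY_+}.\label{lin2}
\end{align}
\end{proposition}

\begin{proof}
We have $\cH\eta=(\cH_0+W)\eta$. Apply Duhamel's formula with the propagator
\[
e^{-\im(t-t')\cH_0}\,e^{-\im\Sigma_3\int_{t'}^ta}.
\]
The contributions of $\eta(0)$ and $F'$ are bounded by \eqref{str}. In the contribution of $W\eta+F$, replace the second factor by $1$. By \eqref{decay} and Young's inequality, the error is an operator from $L^2_tY_+$ to $L^2_tY_-$ of norm
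\[
\lesssim\int_0^\infty\langle t\rangle^{-3/2}\min(1,\varrho t)\,dt\lesssim\varrho^{1/2}.
\]
Extending $\eta$ by zero, we get $(1+\bR_0W)\eta=-\bR_0F+h$ for $t\le T$, where $h$ is supported in $[0,T]$ and
\[
\|h\|_{L^2_tY_-}\lesssim\|\eta(0)\|_{H^k}+\|F'\|_{\bS'}+\varrho^{1/2}\big(\|\eta\|_{L^2_tY_-}+\|F\|_{L^2_tY_+}\big).
\]
The symbol of $(1+\bR_0W)^{-1}$ is bounded and holomorphic in the upper half plane. By the Paley--Wiener theorem, this operator preserves the functions supported in $[T,\infty)$. Hence $\eta=-\bR F+(1+\bR_0W)^{-1}h$ on $[0,T]$. Absorbing the term $\varrho^{1/2}\|\eta\|_{L^2_tY_-}$ gives \eqref{lin2}, together with the bound on $\|\eta\|_{L^2_tY_-}$ in \eqref{lin1}. The rest of \eqref{lin1} follows from \eqref{str} with source $V\eta+F+F'$.
\end{proof}

\section{Non linear dynamics}\label{sec:nonlin}

On an interval $[0,T]$ where \eqref{ansatz} holds, define
\[
\mathcal D(T)=\|\omega-\omega_1\|_{L^\infty_t}+\|z\|_{L^\infty_t}+\|Z\|_{L^2_t}+\|\eta\|_\bS .
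\]

\begin{theorem}\label{th:bounds}
For $\epsilon$ small, the solution and the decomposition \eqref{ansatz} exist for all $t\ge0$, and $\mathcal D(\infty)\lesssim\epsilon$.
\end{theorem}

This is proved in Sect.~\ref{sec:close}. Until then we assume $\mathcal D(T)\le\delta$ with $\delta$ small, and take time norms on $[0,T]$. We write $o(\delta^2)$ for a quantity bounded by $\delta^2$ times a function of $\delta$ that tends to $0$ with $\delta$ and does not depend on $T$ or on the solution.

\subsection{Dispersion}
\begin{lemma}\label{lem:err}
Let $F=P_c\cE^0$. Then
\begin{equation}\label{eta2}
\im\dot\eta=\cH\eta+a\Sigma_3\eta+F+F',\qquad \|a\|_{L^\infty_t}\lesssim\delta,\qquad\|F'\|_{\bS'}\lesssim\delta^2 .
\end{equation}
Moreover $|\dot z|\lesssim\delta$, and
\begin{equation}\label{osc}
\|(\im\partial_t-\lambda\cdot\mu)z^\mu\|_{L^2_t}\lesssim\delta^2\qquad\text{for }\mu\in\bM .
\end{equation}
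\end{lemma}

\begin{proof}
Since $\cN(0)=0$ and $\cN'(0)=0$,
\[
\mathcal Q=\int_0^1\!\!\int_0^1\big(\cN''(s\Psi+s'\eta)(\Psi,\eta)-\cN''(s\Phi)(\Phi,\eta)\big)\,ds\,ds' .
\]
The map $U\mapsto\cN''(U)$ is locally Lipschitz on $H^k$, and $\|\Psi-\Phi\|_{H^{k,4}}\lesssim\delta$. Also $H^k\cdot H^{k,4}\cdot H^{k,-2}\subset H^{k,2}$. This gives the first of the bounds
\begin{equation}\label{nl}
\|\mathcal Q\|_{Y_+}\lesssim\delta\|\eta\|_{Y_-},\qquad \|\cN(\eta)\|_{H^k}\lesssim\|\eta\|_{L^\infty}^2\|\eta\|_{H^k}.
\end{equation}
The second is Moser's inequality for a function vanishing to third order.

Apply $P_d$ to \eqref{eta}, which removes $\dot\eta$ and $\cH\eta$. We have $\|(M-M_0)\bv\|_{Y_+}\lesssim\delta|\bv|$, $|a|\lesssim\delta+|\bv|$ and $|\cN(\eta)|\lesssim\delta^2|\eta|$. Hence $|\bv|\lesssim\delta|\bv|+Z+\delta\|\eta\|_{Y_-}$, and so
\begin{equation}\label{v}
\|\bv\|_{L^2_t\cap L^\infty_t}+\|a\|_{L^\infty_t}\lesssim\delta .
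\end{equation}
Applying $P_c$ to \eqref{eta} gives the equation in \eqref{eta2}, with
\[
F'=P_c\cN(\eta)+P_c\big(\cE-\cE^0+\mathcal Q-(M-M_0)\bv\big)-aP_d\Sigma_3\eta .
\]
The first term is $O(\delta^3)$ in $L^1_tH^k$. The others are $O(\delta^2)$ in $L^2_tY_+$, by Proposition~\ref{prop:profile}(2), \eqref{nl} and \eqref{v}.

Finally $\dot z=B+O(|\bv|)$. Proposition~\ref{prop:profile}(3) and $|\mu|\ge2$ then give $|(\im\partial_t-\lambda\cdot\mu)z^\mu|\lesssim\delta(Z+|\bv|)$, which implies \eqref{osc}.
\end{proof}

Since $\|F\|_{Y_+}\lesssim Z$, Proposition~\ref{prop:lin} and \eqref{data} yield
\begin{equation}\label{etab}
\|\eta\|_\bS\lesssim\epsilon+\delta^2+\|Z\|_{L^2_t},\qquad \|\eta+\bR F\|_{L^2_tY_-}\lesssim\epsilon+\delta^{3/2}.
\end{equation}

\subsection{Conservation laws}
\begin{lemma}\label{lem:cons}
At every time in $[0,T]$,
\[
|\omega-\omega_1|\lesssim\epsilon+\delta^2,\qquad \sum_j\lambda_j|z_j|^2+\tfrac12[\cH\eta,\eta]=O(\epsilon^2+\delta^3).
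\]
\end{lemma}

\begin{proof}
Write $\Psi+\eta=\Phi+\Upsilon$. In $H^k$ we have
\[
\Upsilon=(\omega-\omega_1)\partial_\omega\Phi+z\cdot\xi+\bar z\cdot\cC\xi+\eta+O(\delta^2).
\]
Distinct spectral subspaces are orthogonal for $[\cdot,\cdot]$, and $[\partial_\omega\Phi,\Sigma_3\Phi]=q'(\omega_1)$. Therefore
\[
Q(U)-Q(\Phi)=[\Upsilon,\Sigma_3\Phi]+\tfrac12\|\Upsilon\|^2=q'(\omega_1)(\omega-\omega_1)+O(\delta^2),
\]
and, by \eqref{Kexp},
\[
K(U)-K(\Phi)=\tfrac12q'(\omega_1)(\omega-\omega_1)^2+\sum_j\lambda_j|z_j|^2+\tfrac12[\cH\eta,\eta]+O(\delta^3).
\]
The left hand sides are constant in time. At $t=0$ they are $O(\epsilon)$ and $O(\epsilon^2)$, by \eqref{data} and \eqref{Kexp}. We conclude with \ref{H3}.
\end{proof}

\section{The Fermi golden rule}\label{sec:FGR}

\subsection{The radiated energy}
\begin{proposition}\label{prop:rad}
With the constant $c$ of \eqref{FGR},
\[
\tfrac12[\cH\eta(T),\eta(T)]\ge2c\sum_{\mu\in\bM}\|z^\mu\|_{L^2_t}^2-O(\epsilon^2+\epsilon\delta)-o(\delta^2).
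\]
\end{proposition}

\begin{proof}
By \eqref{eta2} and the symmetry of $\cH$,
\[
\frac d{dt}\,\tfrac12[\cH\eta,\eta]=\Im[\im\dot\eta,\cH\eta]=\Im[\cH F,\eta]+a\Im(\eta,V\eta)+\Im[F',\cH\eta].
\]
The last two terms are $O(\delta^3)$ in $L^1_t$. In the first we use \eqref{etab} to replace $\eta$ by $-\bR F$, where $F$ is extended by zero outside $[0,T]$. Plancherel's theorem then gives
\begin{equation}\label{planch}
\tfrac12[\cH\eta(T),\eta(T)]=\int_\R\Im[R(\tau)\widehat F(\tau),\cH\widehat F(\tau)]\,d\tau+O(\epsilon^2+\epsilon\delta+\delta^{5/2}).
\end{equation}
The function $F$ takes values in the finite dimensional space spanned by the vectors $P_cG_\mu$ and $\cC P_cG_\mu$, $\mu\in\bM$. For $G$ in this space $\cH R(\tau)G=G+\tau R(\tau)G$, so
\[
\Im[R(\tau)G,\cH G]=\Gamma_\tau(G).
\]
Thus the integrand in \eqref{planch} is $\Gamma_\tau(\widehat F(\tau))$. By Proposition~\ref{prop:LAP}, $\Gamma_\tau$ is a bounded and continuous family of Hermitian forms on this space.

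Write $F=\sum_rF_r$, where $r$ runs over the finite set $\pm\lambda\cdot\bM$ and, for $r>0$,
\[
F_r=1_{[0,T]}\sum_{\mu\in\bM,\ \lambda\cdot\mu=r}z^\mu P_cG_\mu,\qquad F_{-r}=-\cC F_r .
\]
By \eqref{osc}, $(\im\partial_t-r)F_r$ is $O(\delta^2)$ in $L^2(0,T)$. The values of $F_r$ at $0$ and $T$ are $O(\delta^2)$, because $|\mu|\ge2$. An integration by parts shows that $(\tau-r)\widehat F_r$ is $O(\delta^2)$ in $L^2_\tau+L^\infty_\tau$. With $I_r=\{|\tau-r|<\delta^{1/2}\}$, it follows that
\[
\|\widehat F_r\|_{L^2(\R\setminus I_r)}\lesssim\delta^{3/2},\qquad\text{while}\qquad\|\widehat F_r\|_{L^2(\R)}\lesssim\delta .
\]
The intervals $I_r$ are disjoint for small $\delta$, and $\Gamma_\tau=\Gamma_r+o(1)$ on $I_r$. Using Plancherel's theorem once more, we obtain
\[
\int_\R\Gamma_\tau(\widehat F)\,d\tau=\sum_r\int_\R\Gamma_r(\widehat F_r)\,d\tau+o(\delta^2)=\sum_r\int_0^T\Gamma_r(F_r)\,dt+o(\delta^2).
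\]
Finally, $\cC\cH=-\cH\cC$ implies $R(-r)\cC G=-\cC R(r)G$, and hence $\Gamma_{-r}(F_{-r})=\Gamma_r(F_r)$. We conclude by \eqref{FGR} with $\zeta=z(t)$.
\end{proof}

\subsection{Proof of Theorems \ref{th:bounds} and \ref{th:main}}\label{sec:close}
Apply Lemma~\ref{lem:cons} and Proposition~\ref{prop:rad} on $[0,t]$ for each $t\le T$. This gives
\[
\|z\|_{L^\infty_t}^2+\|Z\|_{L^2_t}^2\lesssim\epsilon^2+\epsilon\delta+o(\delta^2).
\]
By \eqref{etab} and Lemma~\ref{lem:cons}, the same bound holds for $\mathcal D(T)^2$. Taking $\delta=\mathcal D(T)$, we find $\delta_0,C>0$ such that $\mathcal D(T)\le\delta_0$ implies $\mathcal D(T)\le C\epsilon$. The function $\mathcal D$ is continuous and $\mathcal D(0)\lesssim\epsilon$. The solution and its decomposition continue as long as $\mathcal D\le\delta_0$. Theorem~\ref{th:bounds} follows.

We now have \eqref{eta2} on $[0,\infty)$ with $\delta=C\epsilon$. The function $\widetilde\eta=e^{-\im\theta\Sigma_3}\eta$ solves
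\[
\im\partial_t\widetilde\eta=D_m\widetilde\eta+e^{-\im\theta\Sigma_3}(V\eta+F+F'),
\]
and the source is $O(\epsilon)$ in $\bS'$. By \eqref{dual}, $e^{\im tD_m}\widetilde\eta(t)$ converges in $H^k$ as $t\to+\infty$. Let $h_+$ be the first component of the limit, so that $\|h_+\|_{H^k}\lesssim\epsilon$. Since $z_j^{N_1+1}\in L^2(0,\infty)$ and $\dot z$ is bounded, $z(t)\to0$. Thus
\[
\|u(t)-e^{-\im\theta(t)}\phi_{\omega(t)}-e^{-\im tD_m}h_+\|_{H^k}\to0 .
\]
The free wave tends weakly to zero, and $\phi_{\omega(t)}$ stays in a compact subset of $L^2$. So conservation of charge gives $q(\omega(t))\to\|u_0\|^2-\|h_+\|^2$. By \ref{H3}, $\omega(t)$ has a limit $\omega_+$, and $|\omega_+-\omega_1|\lesssim\epsilon$. Theorem~\ref{th:main} follows with $\vartheta=-\theta$, extended to $t<0$ as any $C^1$ function. \qed

\subsection{The original form of the hypothesis}\label{sec:same}
It remains to check that \eqref{FGR} is the condition assumed in \cite{BC}. That condition is stated in the coordinates $U=e^{\im\vartheta\Sigma_3}\Theta(z,f)$, $P_df=0$, of \cite[Sects.~7--10]{BC}. They parametrize a level set of the charge, here $Q=q(\omega_1)$. To interpret the condition, we need only the following description of these coordinates.
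\begin{enumerate}[label=(\alph*)]
\item The map $\Theta$ is smooth, with first order expansion $\Phi+z\cdot\xi+\bar z\cdot\cC\xi+f$. The map $z\mapsto\Theta(z,0)$ is smooth into every $H^{j,s}$.
\item At $f=0$ the flow is given by smooth functions of $z$, namely $\dot\vartheta=-\Omega(z)$, $\dot z=B(z)$ and $\im\dot f=H(z)$, with $\Omega(0)=\omega_1$. Up to $O(|z|^{2N_1+1})$ it is in normal form. This means that $B_j$ has linear part $-\im\lambda_jz_j$ and only monomials of weight $\lambda_j$, and that
\[
H(z)=\sum_{|\lambda\cdot(\mu-\nu)|>\kappa}z^\mu\bar z^\nu H^0_{\mu\nu},\qquad P_dH^0_{\mu\nu}=0 .
\]
\end{enumerate}
The hypothesis in \cite[Sect.~11]{BC} is \eqref{FGR} with $H^0_{\mu0}$ in place of $P_cG_\mu$.

\begin{proposition}
In any coordinates satisfying {\rm(a)} and {\rm(b)}, replacing $P_cG_\mu$ by $H^0_{\mu0}$ does not change the left hand side of \eqref{FGR}.
\end{proposition}

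\begin{proof}
Let $\Psi=\Theta(z,0)$. At $f=0$, equation \eqref{NLDEU} says that
\[
D_m\Psi+\cN(\Psi)-\Omega\Sigma_3\Psi-\im\partial_B\Psi=\partial_f\Theta(z,0)H(z).
\]
By (a) and (b), the coefficient of $z^\mu$ on the right is $0$ if $\lambda\cdot\mu<\kappa$, and is $H^0_{\mu0}$ if $\mu\in\bM$. As $2N_1\ge N_1+1$, Lemma~\ref{lem:hol} applies and gives
\[
H^0_{\mu0}=P_cG_\mu+(\cH-\lambda\cdot\mu)P_c\psi_\mu .
\]
So it suffices to show that $\Gamma_r(G')=\Gamma_r(G)$ when $G'=G+(\cH-r)\psi$ with $\psi\in P_c\bX^{k+1,4}$. By continuity of the resolvent, $R(r)G'=R(r)G+\psi$. Hence
\[
[R(r)G',G']=[R(r)G,G]+2\Re[G,\psi]+[\psi,(\cH-r)\psi],
\]
and the last two terms are real.
\end{proof}

\appendix

\section{Resolvent estimates}

The following lemma uses only that $V$ is a Schwartz matrix. It needs no symmetry and no spectral hypothesis.

\begin{lemma}\label{lem:high}
If $\Im\tau\ge0$ and $|\Re\tau|$ is large enough, then
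\[
\|v\|_{H^{k,-2}}\lesssim\|(\cH-\tau)v\|_{H^{k,2}}\qquad\text{for all }v\in H^{k+1}(\R^3,\C^8).
\]
\end{lemma}

\begin{proof}
Since $\|[\partial^\gamma,V]v\|_{L^{2,2}}\lesssim\|v\|_{H^{|\gamma|-1,-2}}$, induction on the number of derivatives reduces us to $k=0$. Put $f=(\cH-\tau)v$, $\sigma=\Re\tau$ and $h=1/|\sigma|$. For a function $b$ that is smooth and constant outside a compact set, let $b_\sigma=b(-\im\nabla/\sigma)$. Up to a multiple of the identity, $b_\sigma$ is convolution with a Schwartz function rescaled to width $h$. By Young's inequality, it is bounded on $L^{2,2}$ uniformly for $h\le1$, and
\begin{equation}\label{comm}
\|[b_\sigma,V]y\|_{L^{2,2}}\lesssim h\|y\|_{L^{2,-2}},\qquad \|[b_\sigma,\rho]y\|\lesssim h\|\rho y\| .
\end{equation}
The first bound uses $|V(x)-V(x')|\lesssim|x-x'|\langle x-x'\rangle^4\langle x\rangle^{-2}\langle x'\rangle^{-2}$. The second holds for any weight with $|\rho(x)-\rho(x')|\lesssim|x-x'|\langle x-x'\rangle\rho(x')$.

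\smallskip
\emph{Step (i): decomposition.} Let $e$ range over the coordinate vectors of $\R^3$ and their opposites. The six half spaces $\{p\cdot e>1/2\}$ cover the unit sphere. Choose a partition $1=\chi^0+\sum_e\chi^e$, with $\chi^e\in C_c^\infty(\{p\cdot e>1/2\})$ and $\chi^0=0$ near the sphere. The symbol of $\cH_0$ is Hermitian with eigenvalues $\pm|p|+O(1)$. Hence, for small $h$,
\begin{equation}\label{A0}
\|\chi^0_\sigma v\|\lesssim h\|(\cH_0-\tau)v\|\lesssim h\big(\|f\|+\|v\|_{L^{2,-2}}\big).
\end{equation}
Now fix $e$, and set $y=\chi^e_\sigma v$ and $f_e=(\cH-\tau)y$. By \eqref{comm},
\begin{equation}\label{A1}
\|f_e\|_{L^{2,2}}\lesssim\|f\|_{L^{2,2}}+h\|v\|_{L^{2,-2}}.
\end{equation}

\smallskip
\emph{Step (ii): an upper bound for the current in the direction $e$.} Write $\alpha_e=\alpha\cdot e$ and $\partial_e=e\cdot\nabla$. Choose $L>0$ with $8|V(x)|\le L\langle x\cdot e\rangle^{-2}$, and set
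\[
w=e^{-L\arctan(x\cdot e)},\qquad \rho=(Lw)^{1/2}\langle x\cdot e\rangle^{-1}.
\]
Then $\nabla w=-\rho^2e$ and $w|V|\le\rho^2/8$. Also $|\nabla\rho|\lesssim\rho$, and $\rho$ is a weight as in \eqref{comm}. An integration by parts gives
\[
\Im((\cH_0-\tau)y,wy)=-\tfrac12(\alpha_e\rho y,\rho y)-\Im\tau\,(y,wy).
\]
Since $(\cH_0-\tau)y=f_e-Vy$ and $\Im\tau\ge0$, we get
\begin{equation}\label{A2}
\tfrac12(\alpha_e\rho y,\rho y)\le\tfrac18\|\rho y\|^2+C\|f_e\|_{L^{2,2}}\|\rho y\| .
\end{equation}

\smallskip
\emph{Step (iii): a lower bound for the current.} The relation $\alpha_e\,\alpha\cdot\nabla+\alpha\cdot\nabla\,\alpha_e=2\partial_e$ and a second integration by parts give
\[
\Re((\cH_0-\tau)\rho y,\alpha_e\rho y)=(-\im\partial_e(\rho y),\rho y)-\sigma(\alpha_e\rho y,\rho y)+O(\|\rho y\|^2).
\]
The left hand side is $O(\|f_e\|\,\|\rho y\|+\|\rho y\|^2)$. Choose a smooth $b\ge1/2$, constant outside a compact set, with $b(p)=p\cdot e$ on the support of $\chi^e$. Then $-\im\sigma^{-1}\partial_ey=b_\sigma y$, and so, by \eqref{comm},
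\[
-\im\sigma^{-1}\partial_e(\rho y)=b_\sigma(\rho y)+O_{L^2}(h\|\rho y\|).
\]
Dividing the previous identity by $\sigma$, we obtain
\begin{equation}\label{A3}
(\alpha_e\rho y,\rho y)\ge(\tfrac12-Ch)\|\rho y\|^2-Ch\|f_e\|\,\|\rho y\| .
\end{equation}

For small $h$, \eqref{A2} and \eqref{A3} imply $\|y\|_{L^{2,-2}}\lesssim\|\rho y\|\lesssim\|f_e\|_{L^{2,2}}$. Summing over $e$ and using \eqref{A0} and \eqref{A1}, we get $\|v\|_{L^{2,-2}}\lesssim\|f\|_{L^{2,2}}+h\|v\|_{L^{2,-2}}$. The last term is absorbed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LAP}]
For $\Im\tau>0$, the operator $R_0(\tau)W$ maps $Y_-$ into $H^{k+1}$, so it is compact on $Y_-$. By norm continuity it is also compact for real $\tau$. Invertibility thus reduces to injectivity.

Suppose that $v+R_0(\tau)Wv=0$. Then $(\cH P_c-\im P_d-\tau)v=0$ in the sense of distributions. Applying $P_d$ gives $(\im+\tau)P_dv=0$. So $P_dv=0$, and consequently $v+R_0(\tau)Vv=0$. If $\tau\notin\sigma(\cH_0)$, then $v\in H^1$ and $\cH v=\tau v$. If $\tau\in\sigma(\cH_0)$, the same holds by \ref{H7} and \ref{H8}. By \ref{H6}, all eigenvectors lie in the range of $P_d$. Hence $v=0$.

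By continuity, the inverse is bounded on compact subsets of $\{\Im\tau\ge0\}$. It is bounded for large $\Im\tau$, since $\|R_0(\tau)\|_{H^k\to H^k}\le1/\Im\tau$. There remains the region where $|\Re\tau|$ is large, and by continuity we may assume $\Im\tau>0$. Let $f=(1+R_0(\tau)W)v$ and $y=v-f\in H^{k+1}$. Then $(\cH_0+W-\tau)y=-Wf$. Therefore
\[
P_dy=(\im+\tau)^{-1}P_dWf,\qquad(\cH-\tau)y=-Wf+(\cH+\im)P_dy .
\]
Lemma~\ref{lem:high} gives $\|y\|_{Y_-}\lesssim\|f\|_{Y_-}$, and hence $\|v\|_{Y_-}\lesssim\|f\|_{Y_-}$.
\end{proof}

\end{document}
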